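\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pm}{\mathbb{P}_m}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\se}{\widehat{\mathrm{se}}}
\allowdisplaybreaks

\title{Asymptotic normality and minimax rates for the coefficients of a sparse change plane in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a change plane model the regression function jumps across an unknown hyperplane. We develop inference for the hyperplane when it has $s$ nonzero coefficients among $d$, and $d$ may far exceed the sample size $n$. Put $k=s\log d$. For Gaussian covariates with unknown covariance, the minimax error for one coefficient is of exact order $\sqrt{k}/n+(k/n)^{3/2}$. For general sub-Gaussian covariates it is $\sqrt{k}/n+(k/n)^{4/3}$, up to a factor $(\log k)^{1/4}$ in the first term, and that factor is necessary when $s$ is bounded. The rates are attained in polynomial time, without a starting value, knowledge of $s$, or sparsity of a precision matrix. The estimators are asymptotically normal when $k=o(n^{1/2})$ and $k=o(n^{2/5})$, respectively, and give honest confidence intervals whose length adapts to $s$. In the Gaussian case a normal limit thus holds at exactly the optimal rate, which no regular estimator achieves in fixed dimension.
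\end{abstract}

\section{Introduction}
A single linear regression describes a population poorly when its subgroups respond differently. If the subgroups are unlabelled, an interpretable remedy is to separate them by a hyperplane and estimate it along with the two regressions. This gives the \emph{change plane model}
\begin{equation}\label{model}
Y=X^\top\beta_0+X^\top\delta_0\,\1\{Q_1+Z^\top\psi_0>0\}+\varepsilon,\qquad \E[\varepsilon\mid X,Q]=0,
\end{equation}
where $X\in\R^p$ and $Q=(Q_1,Z)\in\R\times\R^d$. The coefficient of $Q_1$ is set to one for identifiability. The model is used for heterogeneous treatment effects \cite{FSL} and for threshold effects in economics \cite{SL}. Its user typically wants to know whether a given covariate helps to define the subgroup, and with what weight. This calls for a confidence interval for one coordinate of $\psi_0$.

For fixed $d$ the problem is well understood. Least squares converges at rate $n$ to a non-Gaussian limit \cite{YF,Kang}. Following Horowitz \cite{Hor}, Seo and Linton \cite{SL} smoothed the indicator with a bandwidth $\sigma_n$ and obtained a normal limit at rate $\sqrt{n/\sigma_n}$. Mukherjee, Banerjee, Mukherjee and Ritov \cite{MBMR} relaxed the bandwidth condition to $n\sigma_n\to\infty$, which brings the rate arbitrarily close to $n$. Their estimator is the global minimizer of a nonconvex criterion. Ohnishi and Li \cite{OL} give a Bayesian counterpart, whose theory leaves out the sparse high-dimensional case.

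Much less is known when there are many candidate covariates. Mukherjee, Banerjee and Ritov \cite{MBR} showed that the $\ell_2$ error for a sparse hyperplane is $s\log(d/s)/n$ up to a logarithm, using penalized selection among supports. For binary labels and log-concave designs, efficient algorithms for sparse halfspaces are available \cite{ZSA}. These works give no limit distribution. Existing high-dimensional inference concerns other models. In \cite{FNZ,FDNZ} the regression function crosses the threshold continuously, and rates are slower than $\sqrt n$. The single-index intervals of \cite{EBR} have length of order $n^{-1/2}$ and do not exploit a jump. To our knowledge, the optimal accuracy for one coefficient of a sparse change plane was not known.

We determine it, and attain it with computable and asymptotically normal estimators. With $k=s\log d$, the results are as follows.
\begin{center}
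\begin{tabular}{lll}
\toprule
Design & Minimax error for one coefficient & Normal limit if\\
\midrule
Gaussian & $\sqrt k/n+(k/n)^{3/2}$ & $k=o(n^{1/2})$\\
Sub-Gaussian & $\sqrt k/n+(k/n)^{4/3}$, up to $(\log k)^{1/4}$ in the first term & $k=o(n^{2/5})$\\
\bottomrule
\end{tabular}
\end{center}
The first term has no analogue in linear regression, where the standard error of a debiased coefficient does not depend on sparsity. Its origin is simple. Nuisance coefficients of total size $\tau\asymp k/n$, placed on unknown coordinates, cannot be detected, and they perturb the index like Gaussian noise of size $\tau$. The data then look as if they came from a \emph{smoothed} model with bandwidth $\tau$, where the information on one coefficient is of order $n/\tau$. In high dimension, therefore, smoothing at this scale costs nothing in rate.

Several ingredients come from earlier work. Shrinking a band around the current hyperplane is the localization idea of \cite{BBZ,ZSA}; see also \cite{CJLZ}. Integrating out $Q_1$ to get a linear equation is related to Lewbel's special regressor \cite{Lew}. The final correction is a debiasing step in the sense of \cite{ZZ,vdG,JM}. We also use the convex matching loss of \cite{AHW}, truncated means in the style of \cite{Cat}, and a potential argument from Blackwell approachability \cite{Bla}. In the lower bounds, hiding a sparse signal in noise follows \cite{ITV}, and coupling it with a perturbation of the design follows \cite{CG}.

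\medskip\noindent{\bf Organization of the paper:} Section \ref{sec:meth} gives the estimators, their limit theory and a roadmap of the proof. Section \ref{sec:bin} treats binary responses and states the lower bounds. Section \ref{sec:inf} gives confidence sets. All proofs are in the appendices.

\medskip\noindent{\bf Notations:} $\|\cdot\|$ is the Euclidean or operator norm, $e_j$ is a coordinate vector, and $\phi,\Phi$ are the standard normal density and distribution function. For a candidate $\psi$ we always write
\[
T=Q_1+Z^\top\psi_0,\qquad W=Q_1+Z^\top\psi,\qquad v=\psi_0-\psi,\qquad\text{so that}\quad T=W+Z^\top v.
\]
Let $\cl(x)=\max\{-1,\min(x,1)\}$ and $\mathrm{soft}(x;\lambda)=\mathrm{sign}(x)(|x|-\lambda)_+$. Scalar functions act on vectors entrywise. Positive constants $c,C$ may change between occurrences and do not depend on $(n,d,s)$. ``W.h.p.'' means with probability tending to one. Limits are taken along arbitrary sequences of laws in the stated class, and so are uniform over it.

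\section{Methodology and Theory for the Continuous Response Model}\label{sec:meth}
We observe $n$ independent copies of $(Y,X,Q)$. The dimension $p$ and a constant $B\ge2$ are fixed.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item $\psi_0$ has at most $s$ nonzero entries, $\|\beta_0\|,\|\delta_0\|,\|\psi_0\|\le B$, and $\|\delta_0\|\ge1/B$.
\item $\E\exp\{(u^\top Z)^2/B^2\}\le2$ for every unit vector $u$.
\item Given $Z=z$, $Q_1$ has a density $f(\cdot\mid z)$ that is bounded by $F(z)$ and $F(z)$-Lipschitz, where $\E F(Z)^2\le B$. With $f_0(z)=f(-z^\top\psi_0\mid z)$, we have $\E[f_0(Z)ZZ^\top]\succeq B^{-1}I$.
\item $g(Q)=\E[XX^\top\mid Q]$ satisfies $g\succeq B^{-1}I$ and is $B$-Lipschitz in $Q_1$.
\item $\E[\|X\|^6\mid Q]\le B$ and $\E[|\varepsilon|^3\mid X,Q]\le B$.
\end{enumerate}
\end{assumption}
Let $\cP(s)$ be the class of such laws. Let $\cG(s)$ be the subclass in which $Q$ is centered Gaussian, with unknown covariance, and $g$ is constant. The user chooses a number $\ell=\ell_n$, and we assume throughout that
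\begin{equation}\label{regime}
\ell\ge\log(2d),\qquad \ell\to\infty,\qquad k:=s\ell=O(n/\log^2n).
\end{equation}
If $d\to\infty$, take $\ell=\log(2d)$. If $d$ is fixed, $\ell$ may grow arbitrarily slowly.

\subsection{Sufficient conditions for the assumptions}
Parts 3--5 are close to the conditions in \cite{MBMR}. Given part 2, part 3 holds for large $B$ if $\E ZZ^\top$ has eigenvalues bounded below and $Q_1$ is a linear function of $Z$, with coefficient vector of bounded norm, plus an independent error with a fixed positive Lipschitz density. This covers Gaussian $Q$ whose covariance eigenvalues are bounded away from $0$ and $\infty$. In $\cP(s)$ the vector $Z$ may contain an intercept and discrete coordinates. Parts 4 and 5 allow $X=1$, or $X=(1,\text{randomized treatment})$, with heteroscedastic and heavy-tailed errors.

\medskip\noindent{\bf Kernel functions and bandwidths:} Let $K$ be the even, piecewise linear function through $(0,1)$, $(1,1)$, $(3,-1)$ and $(5,0)$ that vanishes beyond $5$. Let $L(w)=\mathrm{sign}(w)\1\{|w|\le1\}$. Both integrate to zero, so they remove the smooth part of the regression function. Since $K$ is flat near zero, it turns a small displacement of the hyperplane into a linear signal. The bandwidths are chosen from the data.

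\subsection{The estimator}
Split the sample into eight blocks of size $m=\lfloor n/8\rfloor$, and let $\Pm$ be the average over the block in use. The constants $\mu,c_0,r_0,\eta,A_1,\dots,A_5$ depend only on $(B,p)$ and are fixed in the proofs. Put $\nu=\mu^2/2$. If a step is undefined, the estimator returns zero. The target is $\psi_{0,j}$.

\medskip\noindent\emph{Step 0: a starting point (blocks 1, 2).} Take a finite $\eta$-net of $\{\|\beta\|,\|\delta\|\le B\}$. For $(\beta,\delta)$ in the net, let $\zeta_1$ and $\zeta_2$ be $(X^\top\delta)^2$ and $(Y-X^\top\beta)X^\top\delta$, truncated to $[-1/\eta,1/\eta]$. For each power of two $1\le\varrho\le n$, minimize to within $\eta$ the convex function
\[
\psi\mapsto\Pm(\zeta_1W_+-\zeta_2W)\quad\text{over}\quad\{\|\psi\|\le B,\ \|\psi\|_1\le\varrho\}.
\]
Among the resulting triples, let $(\hat\beta,\hat\delta,\psi^{(0)})$ have the least residual sum of squares on block 2. The working response is $R=Y\,X^\top\hat\delta$.

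\medskip\noindent\emph{Step 1: shrinking the band (block 3).} For each $q\in\{1,2,4,\dots\}$ with $\rho_q:=A_4q\ell/n\le r_0$, proceed as follows. Let $r_i=(1-\nu)^ir_0$, and let $N$ be the first index with $r_N\le A_3q\ell/n$. For $i=0,\dots,N-1$ put
\[
x_i=2\ell(N-i),\qquad m_i=\lceil A_2qx_i/r_i\rceil,\qquad\lambda_i=\sqrt{x_i/(m_ir_i)}.
\]
Summing over the next $m_i$ observations of the block, with $W$ evaluated at $\psi^{(i)}$, set
\[
\hat\Gamma_i=\frac1{m_i\lambda_i}\sum\cl\Big(\lambda_iRK\Big(\frac W{A_1r_i}\Big)Z\Big),\qquad
\psi^{(i+1)}=\mathrm{soft}\big(\psi^{(i)}+\mu\hat\Gamma_i;\ \nu r_i/\sqrt q\big).
\]
Let $\hat\psi_q$ keep the $q$ entries of $\psi^{(N)}$ that are largest in absolute value.

\medskip\noindent\emph{Step 2: certifying a radius (block 4).} Let $\hat J(\psi,\sigma)=\sigma^{-1}\Pm[RL(W/\sigma)]$, the apparent size of the jump at resolution $\sigma$. Let $\hat q$ be the smallest $q$ with
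\begin{equation}\label{accept}
\hat J(\psi^{(0)},\sqrt{r_0})-\hat J(\hat\psi_q,\rho_q)\le c_0/2.
\end{equation}
Put $\hat\psi=\hat\psi_{\hat q}$ and $\hat r=\rho_{\hat q}$. From now on $W$ is evaluated at $\hat\psi$ unless stated otherwise.

\medskip\noindent\emph{Step 3: decorrelation (block 5).} Put $b=\hat r^{1/3}$, $\lambda=\sqrt{b\ell/m}$ and $M=b^{-1}RL(W/b)ZZ^\top$. Let $M_1,\dots,M_m$ be the values of $M$ on the block. Starting from $S_0=0\in\R^d$, iterate
\begin{equation}\label{rec}
w_t=\sinh(S_{t-1}),\qquad u_t=\frac{w_t}{\mu\|w_t\|},\qquad S_t=S_{t-1}+\cl\big(\lambda(e_j-M_tu_t)\big),
\end{equation}
with $u_t=0$ if $w_t=0$. Put $\hat u=m^{-1}\sum_tu_t$.

\medskip\noindent\emph{Step 4: debiasing (block 7).} With $\sigma=A_5\hat r\sqrt{\log(n\hat r)}$ and $\xi=RK(W/\sigma)\,\hat u^\top Z$, set
\[
\hat\theta=\hat\psi_j+\Pm\xi,\qquad \se=(\Pm\xi^2/m)^{1/2}.
\]

\noindent\emph{Variant for Gaussian designs.} In Step 3 take $b=1$ and $M=\frac12(3-W^2/\hat\varsigma^2)ZZ^\top$, where $\hat\varsigma^2=\Pm W^2$ is computed on block 6. In Step 4 take $\sigma=A_5\hat r$. Starting from $\psi=\hat\psi$, apply the update
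\[
\psi\leftarrow\psi+\frac{\Pm\xi}{\hat\Lambda}\,e_j,\qquad\hat\Lambda=-\sigma^{-1}\Pm[RK'(W/\sigma)],
\]
on block 7 and again on block 8, with $W$ evaluated at the current $\psi$. Let $\hat\theta_G$ be the final value of $\psi_j$, and let $\se_G=|\hat\Lambda|^{-1}(\Pm\xi^2/m)^{1/2}$ in the second round.

\medskip
Step 0 solves $O(\log n)$ convex programs to constant accuracy, and the other steps are explicit. The procedure therefore runs in polynomial time. It does not use $s$.

\begin{theorem}\label{thm:gen}
Under \eqref{regime}, over $\cP(s)$ and for any $j=j_n$,
\[
\hat\theta-\psi_{0,j}=O_P\Big(\frac{\sqrt k\,(\log k)^{1/4}}{n}+\Big(\frac kn\Big)^{4/3}\Big),
\]
and $\se\le C\sqrt k(\log k)^{1/4}/n$ w.h.p. If $k=o(n^{2/5})$, then $(\hat\theta-\psi_{0,j})/\se\Rightarrow N(0,1)$.
\end{theorem}

\begin{theorem}\label{thm:gauss}
Under \eqref{regime}, over $\cG(s)$ and for any $j=j_n$,
\[
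\hat\theta_G-\psi_{0,j}=O_P\Big(\frac{\sqrt k}{n}+\Big(\frac kn\Big)^{3/2}\Big),
\]
and $\se_G\le C\sqrt k/n$ w.h.p. If $k=o(n^{1/2})$, then $(\hat\theta_G-\psi_{0,j})/\se_G\Rightarrow N(0,1)$.
\end{theorem}

The proofs rest on five lemmas. Each step is analyzed conditionally on the blocks used before it. The first lemma shows that a crude fit is enough to produce a positive jump.

\begin{lemma}[Starting point]\label{lem:start}
For any constant $r_0>0$, $\eta$ can be chosen so that w.h.p.\ $\|\psi^{(0)}-\psi_0\|\le r_0$ and
\begin{equation}\label{J}\tag{J}
\begin{gathered}
\E[R\mid Q_1=t,Z=z]\,f(t\mid z)=h(t,z)+J(z)\1\{t+z^\top\psi_0>0\},\\
h(\cdot,z)\text{ is }CF(z)\text{-Lipschitz},\qquad cf_0\le J\le Cf_0,\qquad\E[|R|^3\mid Q]\le C.
\end{gathered}
\end{equation}
The constants in \eqref{J} do not depend on $r_0$.
\end{lemma}

The remaining lemmas assume \eqref{J}. Put $H=\E[J(Z)ZZ^\top]$. The next lemma reduces the change plane, locally, to a linear regression with Gram matrix $H$.

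\begin{lemma}[Kernel identities]\label{lem:ker}
For any $\psi$, any $\sigma>0$ and $G\in\{K,L,-K'\}$,
\begin{gather}
\E[RG(W/\sigma)\mid Z]=\sigma J(Z)\int_{-Z^\top v/\sigma}^\infty G(w)\,dw+O(F(Z)\sigma^2),\label{ker}\\
\E[(1+|R|^3)\1\{|W|\le5\sigma\}\mid Z]\le CF(Z)\sigma.\label{slab}
\end{gather}
Hence $\Gamma_\sigma=\E[RK(W/\sigma)Z]$ and $H_\sigma=\sigma^{-1}\E[RL(W/\sigma)ZZ^\top]$ satisfy
\begin{equation}\label{lin}
\|\Gamma_\sigma-Hv\|\le C\|v\|e^{-c\sigma^2/\|v\|^2}+C\sigma^2,\qquad\|H_\sigma-H\|\le C(\sigma+\|v\|/\sigma).
\end{equation}
\end{lemma}

\begin{lemma}[Certified rate of convergence]\label{lem:rate}
W.h.p.\ $\hat q<2s$ and $\|\hat\psi-\psi_0\|\le\hat r$. In particular, $A_4\ell/n\le\hat r\le2A_4k/n$ and $\|\hat\psi-\psi_0\|_1\le\sqrt{3s}\,\hat r$.
\end{lemma}

The band used to learn $H$ is much wider than the band used for debiasing. We therefore need to invert the \emph{population} matrix approximately, although its inverse may be dense.

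\begin{lemma}[Decorrelation]\label{lem:dec}
Let $M_t$ be independent copies of a random symmetric matrix $M$, and let $0<b\le1$. Suppose that $\E M\succeq\mu I$ and $\E(e_l^\top Mu)^2\le C/b$ for all $l$ and all unit $u$. Then \eqref{rec} gives $\|\hat u\|\le1/\mu$ and, w.h.p.,
\[
\|e_j-(\E M)\hat u\|_\infty\le C\sqrt{\ell/(nb)}.
\]
\end{lemma}

\begin{lemma}[Asymptotic normality of the score]\label{lem:clt}
Suppose that $c\le\|u\|\le C$, $\sigma\to0$, $n\sigma\to\infty$ and $\|v\|\le2\sigma/A_5$, with $A_5$ large enough. Put $\xi=RK(W/\sigma)u^\top Z$ and $\hat s^2=\Pm\xi^2/m$. Then $c\sigma/n\le\hat s^2\le C\sigma/n$ w.h.p., and $(\Pm\xi-\E\xi)/\hat s\Rightarrow N(0,1)$.
\end{lemma}

Lemmas \ref{lem:ker}--\ref{lem:dec} bound the bias of the final step, and Lemma \ref{lem:clt} describes its fluctuation.

\begin{remark}
The linear form of the two regimes is used only in Step 0. Given a starting point within $r_0$ of $\psi_0$, Theorem \ref{thm:gen} holds for any response satisfying \eqref{J}. For example, the two regression functions may be arbitrary bounded functions of $Q$ that are Lipschitz in $Q_1$, with a positive jump bounded away from zero.
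\end{remark}

\section{Binary response model and lower bounds}\label{sec:bin}
The binary model of \cite{MBMR} can be written as
\begin{equation}\label{binary}
P(Y=1\mid Q)=\beta_0+\delta_0\1\{Q_1+Z^\top\psi_0>0\}.
\end{equation}
This is \eqref{model} with $X=1$, so Theorems \ref{thm:gen} and \ref{thm:gauss} apply. The rates cannot be improved even here, and even if $(\beta_0,\delta_0)$ is known. Call $\Delta_n$ a \emph{lower bound} on a class if, for some $c>0$,
\[
\liminf_{n\to\infty}\ \inf_{\tilde\theta}\ \sup_P\ P\big(|\tilde\theta-\psi_{0,1}|\ge c\Delta_n\big)\ge\tfrac14,
\]
where the infimum is over all estimators and the supremum is over the class.

\begin{theorem}\label{thm:low}
Let $X=1$ and fix $(\beta_0,\delta_0)$ with $\delta_0\ne0$. Restrict the classes either to \eqref{binary}, with $\beta_0,\beta_0+\delta_0\in(0,1)$, or to \eqref{model} with independent $N(0,1)$ errors. Suppose that $B$ is large enough, $d\to\infty$, $2\le s\le d^\gamma$ for some $\gamma<1/2$, and $k=s\log d=O(n/\log^2n)$. Then:
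\begin{enumerate}
\item[(a)] $\sqrt k/n+(k/n)^{3/2}$ is a lower bound on $\cG(s)$;
\item[(b)] $\sqrt k/n+(k/n)^{4/3}$ is a lower bound on $\cP(s)$;
\item[(c)] $\sqrt{\log d}\,(\log\log d)^{1/4}/n$ is a lower bound on $\cP(s)$.
\end{enumerate}
\end{theorem}

Thus Theorem \ref{thm:gauss} gives the exact minimax rate throughout this range. Theorem \ref{thm:gen} gives the exact rate when $s$ is bounded and when $k\ge n^{2/5}(\log n)^{3/10}$. Otherwise it is within a factor $(\log k)^{1/4}$.

\begin{remark}[Fixed dimension]
For fixed $d$, no regular estimator has a normal limit at rate $n$, so the diverging factor in \cite{MBMR} is unavoidable. Take $Q$ standard normal. Suppose that $n(\tilde\theta-\psi_{0,1})\Rightarrow N(0,\varsigma^2)$ under $\psi_0=(x/n)e_1$ for every $x\ge0$. The test of $0$ against $x$ that compares $n\tilde\theta$ with $x/2$ has total error tending to $2\Phi(-x/(2\varsigma))$. The Kullback--Leibler divergence between the two samples is at most $Cx$. By the Bretagnolle--Huber inequality the total error is at least $e^{-Cx}/2$, which is a contradiction for large $x$.
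\end{remark}

\section{Inferential methods}\label{sec:inf}
Let $I_j=[\hat\theta\pm z_{\alpha/2}\se]$, where $z_{\alpha/2}$ is the upper $\alpha/2$ normal quantile. Since the procedure does not use $s$, the results above immediately give the following.

\begin{corollary}
Let $\bar s\ell=o(n^{2/5})$. Then $P(\psi_{0,j}\in I_j)\to1-\alpha$ uniformly over $\cP(\bar s)$ and $j$. For every $s\le\bar s$, over $\cP(s)$, the length of $I_j$ is w.h.p.\ at most $C\sqrt{s\ell}\,(\log (s\ell))^{1/4}/n$. The same holds for the Gaussian variant over $\cG(\bar s)$, with $\bar s\ell=o(n^{1/2})$ and length at most $C\sqrt{s\ell}/n$. In the whole range \eqref{regime}, the ball with center $\hat\psi$ and radius $\hat r\le Cs\ell/n$ contains $\psi_0$ w.h.p.
\end{corollary}

Applying Theorem \ref{thm:low} to the midpoint of an interval shows that its rates also bound the worst-case length of any interval with coverage $0.9$. So the Gaussian intervals are as short, in order, as if $s$ were known, although the optimal length varies polynomially with $s$. In sparse linear regression honest adaptation is impossible in general \cite{NvdG,CG}. It is possible here because an error in the hyperplane visibly blurs the jump, and Step 2 measures the blur.

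\section{Conclusion}
For one coefficient of a sparse change plane, high dimension imposes an effective bandwidth $s\log d/n$. This sets the minimax rate and makes normal inference compatible with it. Some limitations remain. For general designs and unbounded $s$, we do not know whether the factor $(\log k)^{1/4}$ is needed. The lower bounds assume $s\le d^\gamma$ with $\gamma<1/2$. The tuning constants depend on $B$, and we have neither optimized them nor studied the procedure numerically.

\appendix
\section{Proofs of Theorems \ref{thm:gen} and \ref{thm:gauss}}
\subsection{Preliminary bounds}
We write $F,f_0,J$ for their values at $Z$. By H\"older's inequality and parts 2 and 3 of Assumption \ref{ass}, for unit vectors $u,u_1,\dots,u_r$ with $r\le4$,
\begin{equation}\label{mom}
\E\Big[F\prod_{i\le r}|u_i^\top Z|\Big]\le C,\qquad
\E\big[F|u^\top Z||v^\top Z|\1\{|v^\top Z|>\sigma\}\big]\le C\|v\|e^{-c\sigma^2/\|v\|^2}.
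\end{equation}
For $A\ge1$ we have $x^2\le A^2\min(1,|x|)+x^4/A^2$. Put $x=u^\top Z$, multiply by $f_0$, and take $A$ large. This gives
\begin{equation}\label{small}
\E[f_0\min(1,|u^\top Z|)]\ge c.
\end{equation}
Under \eqref{J} we can therefore fix $\mu,c_0>0$ such that, for all unit $u$,
\begin{equation}\label{mu}
2\mu I\preceq H\preceq\mu^{-1}I,\qquad H/\E J\succeq2\mu I,\qquad\E[J\min(1,|u^\top Z|)]\ge c_0.
\end{equation}
In particular $\nu\le1/4$. The other constants are chosen in the order $A_1,r_0,\eta,A_2,A_3,A_4,A_5$.

For all real $x$, $e^{\cl(x)}\le1+x+x^2$. Let $D_t$ be adapted to a filtration $(\mathcal F_t)$, with conditional mean $\bar D_t$ and $\E[D_t^2\mid\mathcal F_{t-1}]\le\varsigma^2$. Then
\begin{equation}\label{mgf}
\E[e^{\pm\cl(\lambda D_t)}\mid\mathcal F_{t-1}]\le1\pm\lambda\bar D_t+\lambda^2\varsigma^2.
\end{equation}
Iterating, and using $1+y\le e^y$ and Markov's inequality, gives
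\begin{equation}\label{tail}
P\Big(\Big|\sum_{t\le N}\{\cl(\lambda D_t)-\lambda\bar D_t\}\Big|>N\lambda^2\varsigma^2+x\Big)\le2e^{-x}.
\end{equation}

\subsection{Proof of Lemma \ref{lem:start}}
\emph{One candidate is good.} Take a net point within $\eta$ of $(\beta_0,\delta_0)$ and $\varrho\in[B\sqrt s,2B\sqrt s]$, so that $\psi_0$ is feasible. Put $\Delta_\psi=\zeta_1(W_+-T_+)-\zeta_2(W-T)$. This is a $(2/\eta)$-Lipschitz function of $Z^\top v$ that vanishes at zero, and $\|v\|_1\le2\varrho$. Symmetrization, the contraction inequality and the sub-Gaussian maximal inequality give
\[
\E\sup_\psi|\Pm\Delta_\psi-\E\Delta_\psi|\le(C\varrho/\eta)\sqrt{\ell/m}\to0.
\]
Define $\Delta^0_\psi$ in the same way, with untruncated weights evaluated at $(\beta_0,\delta_0)$. The untruncated weights have bounded conditional second moments given $Q$. Hence the two pairs of weights differ by at most $C\eta$ in conditional $L^1$ norm, and $|\E\Delta_\psi-\E\Delta_\psi^0|\le C\eta$. So the computed minimizer satisfies $\E\Delta^0_\psi\le C\eta$ w.h.p.

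Let $\mathcal D=\{\1_{W>0}\ne\1_{T>0}\}$. Given $Z$, this is the event that $T$ lies between $0$ and $Z^\top v$. By \eqref{model} and \eqref{mom},
\[
\E\Delta_\psi^0=\E[\delta_0^\top g\delta_0\,|W|\1_{\mathcal D}]\ge B^{-3}\,\E\big[\tfrac12f_0(Z^\top v)^2-\tfrac16F|Z^\top v|^3\big]\ge c\|v\|^2-C\|v\|^3.
\]
Since $\E\Delta^0_\psi$ is convex and vanishes at $v=0$, it is at least $c\|v\|^2$ on $\|v\|\le2B$. This candidate thus has $\|v\|\le C\sqrt\eta$. As $P(\mathcal D)\le C\|v\|$, its excess risk
\[
\mathcal E=\E\big\{X^\top(\beta+\delta\1_{W>0}-\beta_0-\delta_0\1_{T>0})\big\}^2
\]
is at most $C\sqrt\eta$. There are $O(\log n)$ candidates, and for each the squared residual minus $Y^2$ has bounded variance. By Chebyshev's inequality, the selected triple also has $\mathcal E\le C\sqrt\eta$ w.h.p.

\emph{Small excess risk identifies the parameters.} We have $\mathcal E\ge B^{-1}\E\|\omega\|^2$, where $\omega$ is the vector in parentheses above. Fix a small constant $y_0$ and put $y=\min(y_0,|Z^\top v|)$. Given $Z$, the indicator $\1_{W>0}$ is constant on $\{|T|<y\}$. So $\|\omega\|\ge\|\delta_0\|/2$ on at least one of $\{-y<T<0\}$ and $\{0<T<y\}$. Each has conditional probability at least $y(f_0-Fy_0)_+$. By \eqref{small},
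\[
\mathcal E\ge c\min(y_0,\|v\|)\,\E\big[\min(1,|Z^\top v|/\|v\|)(f_0-Fy_0)_+\big]\ge c\min(y_0,\|v\|).
\]
For small $\eta$, the selected triple therefore has $\|v\|\le C\sqrt\eta$. The events $\{T>0,W>0\}$ and $\{T\le0,W\le0\}$ then have probability at least $y_0\E(f_0-Fy_0)-C\|v\|\ge c$. Evaluating $\omega$ on them gives $\|\hat\beta-\beta_0\|^2+\|\hat\delta-\delta_0\|^2\le C\sqrt\eta$. Choose $\eta$ so that $\|v\|\le r_0$ and $\|\hat\delta-\delta_0\|\le B^{-5}/2$.

\emph{The jump.} We have $\E[R\mid Q]=\hat\delta^\top g\beta_0+\hat\delta^\top g\delta_0\1_{T>0}$. Since $\|g\|\le B$, we have $\hat\delta^\top g\delta_0\ge B^{-3}/2$. Both $\hat\delta^\top g\beta_0f$ and $\hat\delta^\top g\delta_0f$ are $CF$-Lipschitz in $Q_1$. Let $J(z)$ be the second of these at $Q_1=-z^\top\psi_0$. Subtracting the jump leaves a continuous, $CF$-Lipschitz function $h$. The moment bound follows from part 5 of Assumption \ref{ass}.\qed

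\subsection{Proof of Lemma \ref{lem:ker}}
Substituting $Q_1=\sigma w-z^\top\psi$ gives
\[
\E[RG(W/\sigma)\mid Z=z]=\sigma\int G(w)\big\{h(\sigma w-z^\top\psi,z)+J(z)\1\{\sigma w+z^\top v>0\}\big\}dw.
\]
Since $\int G=0$, the term in $h$ is $O(F\sigma^2)$. This proves \eqref{ker}, and \eqref{slab} follows from $f\le F$. For the three kernels,
\begin{equation}\label{three}
\int_{-x}^\infty K=\int_0^xK=:\kappa(x),\qquad\int_{-x}^\infty L=1-\min(1,|x|),\qquad\int_{-x}^\infty(-K')=K(x).
\end{equation}
Moreover $|\kappa(x)-x|\le2|x|\1\{|x|>1\}$. Now \eqref{lin} follows from \eqref{mom}.\qed

\subsection{Proof of Lemma \ref{lem:rate}}
\emph{Step 1.} The sample suffices for every $q$. Indeed, $r_N\ge\frac34A_3q\ell/n$ and $N=O(\log n)$, so for $A_3$ large
\[
\sum_im_i\le N+\frac{2A_2q\ell}{r_N}\sum_{a\ge1}a(1-\nu)^a\le N+\frac{3A_2n}{\nu^2A_3}\le m.
\]
Let $q^*$ be the power of two in $[s,2s)$, and take $q=q^*$. We show inductively that $v=\psi_0-\psi^{(i)}$ has norm at most $r_i$. Write
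\[
\psi^{(i)}+\mu\hat\Gamma_i=\psi_0+E_1+E_2,\qquad E_1=-(I-\mu H)v+\mu(\Gamma-Hv),\qquad E_2=\mu(\hat\Gamma_i-\Gamma),
\]
where $\Gamma=\Gamma_{A_1r_i}$. By \eqref{mu} and \eqref{lin},
\[
\|E_1\|\le(1-4\nu)r_i+Cr_i(e^{-cA_1^2}+A_1^2r_0)\le(1-3\nu)r_i,
\]
on choosing $A_1$ large and then $r_0$ small. By \eqref{slab}, each coordinate of $RK(W/(A_1r_i))Z$ has second moment at most $CA_1r_i$. So \eqref{tail} shows that, with probability at least $1-2de^{-x_i}$,
\[
\|E_2\|_\infty\le C(A_1+1)\sqrt{x_ir_i/m_i}\le\nu r_i/\sqrt q,
\]
for $A_2$ large. After soft thresholding, the error in coordinate $l$ is at most $|E_{1,l}|$ off the support of $\psi_0$, and at most $|E_{1,l}|+2\nu r_i/\sqrt q$ on it. Hence $\|\psi^{(i+1)}-\psi_0\|\le(1-3\nu)r_i+2\nu r_i=r_{i+1}$.

The failure probabilities sum to at most $2e^{-\ell}$. Keeping the $q^*$ largest entries at most doubles the error. So w.h.p.
\begin{equation}\label{qstar}
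\|\hat\psi_{q^*}-\psi_0\|\le(2A_3/A_4)\rho_{q^*}.
\end{equation}

\emph{Step 2.} By \eqref{ker}, \eqref{slab} and \eqref{three}, for any $\psi$, the statistic $\hat J(\psi,\sigma)$ has variance at most $C/(m\sigma)$ and mean
\[
\E J-\E[J\min(1,|Z^\top v|/\sigma)]+O(\sigma).
\]
The variances of all the statistics in \eqref{accept} sum to $O(1/\ell)$, because $q$ runs over powers of two. So w.h.p.\ each is within $c_0/16$ of its mean. The mean of the first is $\E J+O(\sqrt{r_0})$. For $r_0$ small, the left side of \eqref{accept} is then within $c_0/4$ of
\[
d_q=\E\big[J\min(1,|Z^\top(\hat\psi_q-\psi_0)|/\rho_q)\big],
\]
simultaneously for all $q$. If $\|\hat\psi_q-\psi_0\|>\rho_q$, then $d_q\ge c_0$ by \eqref{mu}, and $q$ is rejected. By \eqref{qstar}, $d_{q^*}\le CA_3/A_4\le c_0/4$ for $A_4$ large, so $q^*$ is accepted. Hence $\hat q\le q^*$ and $\|\hat\psi-\psi_0\|\le\hat r$. The error vector has at most $3s$ nonzero entries, which gives the $\ell_1$ bound.\qed

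\subsection{Proof of Lemma \ref{lem:dec}}
The bound on $\|\hat u\|$ is clear. Put $D_t=e_j-M_tu_t$. Its conditional mean is $\bar D_t=e_j-(\E M)u_t$, and its coordinates have conditional second moments at most $C/b$. The choice of $u_t$ ensures that
\[
w_t^\top\bar D_t=w_{t,j}-\frac{w_t^\top(\E M)w_t}{\mu\|w_t\|}\le0,
\]
and the left side vanishes if $w_t=0$. Let $\Psi_t=\sum_l\cosh S_{t,l}$. By \eqref{mgf},
\[
\E[\Psi_t\mid\mathcal F_{t-1}]\le(1+C\lambda^2/b)\Psi_{t-1}+\lambda w_t^\top\bar D_t\le(1+C\ell/m)\Psi_{t-1}.
\]
Thus $\E\Psi_m\le de^{C\ell}$, and $\|S_m\|_\infty\le\log(2\Psi_m)\le C\ell$ w.h.p. By \eqref{tail} with $x=2\ell$ and a union bound, $\|S_m-\lambda\sum_t\bar D_t\|_\infty\le C\ell$ w.h.p. Since $\sum_t\bar D_t=m\{e_j-(\E M)\hat u\}$, dividing by $m\lambda$ finishes the proof.\qed

\subsection{Proof of Lemma \ref{lem:clt}}
By \eqref{slab} and \eqref{mom}, $\E|\xi|^r\le C\sigma$ for $r=1,2,3$. By \eqref{lin}, $H_\sigma\succeq\mu I$ for $A_5$ and $n$ large. Since $K=1$ on the support of $L$, the Cauchy--Schwarz inequality gives
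\[
c\sigma\le\sigma u^\top H_\sigma u=\E[\xi\,L(W/\sigma)u^\top Z]\le(\E\xi^2)^{1/2}(C\sigma)^{1/2}.
\]
So $\E\xi^2\asymp\sigma$ and $(\E\xi)^2=o(\sigma)$. The Lyapunov ratio is $O((m\sigma)^{-1/2})\to0$, which gives the central limit theorem. The von Bahr--Esseen inequality gives
\[
\E\Big|\sum_{i\le m}(\xi_i^2-\E\xi^2)\Big|^{3/2}\le Cm\sigma=o((m\sigma)^{3/2}).
\]
Hence $\Pm\xi^2/\mathrm{Var}(\xi)\to1$ in probability.\qed

\subsection{Proof of Theorem \ref{thm:gen}}
Work on the events of Lemmas \ref{lem:start} and \ref{lem:rate}, with $v=\psi_0-\hat\psi$. In Step 3, $\E M=H_b$ and $\|H_b-H\|\le Cb\to0$ by \eqref{lin}. The moment condition of Lemma \ref{lem:dec} follows from \eqref{slab} and \eqref{mom}. So w.h.p.
\[
\|e_j-H_b\hat u\|_\infty\le C\sqrt{\ell/(nb)}\le C(\ell/n)^{1/3}\to0.
\]
In particular $e_j^\top H_b\hat u\to1$, so $\|\hat u\|\ge c$, and Lemma \ref{lem:clt} applies in Step 4. Now
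\[
\hat\theta-\psi_{0,j}=(\Pm\xi-\E\xi)+v^\top(H\hat u-e_j)+\hat u^\top(\Gamma_\sigma-Hv).
\]
The second term is bounded in absolute value by
\[
\|v\|_1\|H_b\hat u-e_j\|_\infty+C\|v\|\|H-H_b\|\le C\hat r\sqrt{k/(nb)}+C\hat rb\le C\hat r^{5/6}(k/n)^{1/2}.
\]
By \eqref{lin}, for $A_5$ large, the third is at most $C/n+C\hat r^2\log n$. By \eqref{regime}, $\hat r^2\log n\le C\hat r^{4/3}$. The total bias is therefore at most
\begin{equation}\label{bias}
C/n+C\hat r^{5/6}(k/n)^{1/2}\le C/n+C(k/n)^{4/3}.
\end{equation}
The first term has order $\se\asymp\sqrt{\sigma/n}\le C\sqrt k(\log k)^{1/4}/n$. This proves the rate. Finally $\se\ge c\sqrt{\hat r/n}$, so the left side of \eqref{bias} divided by $\se$ is at most
\[
C(n\hat r)^{-1/2}+C\hat r^{1/3}k^{1/2}\le C\ell^{-1/2}+Ck^{5/6}n^{-1/3}.
\]
This tends to zero when $k=o(n^{2/5})$, and Lemma \ref{lem:clt} gives the normal limit.\qed

\subsection{Proof of Theorem \ref{thm:gauss}}
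In $\cG(s)$, $J$ is a constant multiple of $f_0$. The law of $Z$ reweighted by $J/\E J$ is therefore its law given $T=0$, namely $N(0,\Sigma)$ with $\Sigma=\mathrm{Cov}(Z\mid T)=H/\E J$. The density of $T$ at zero is $\E f_0\asymp1$, so $\E T^2\asymp1$.

\emph{Decorrelation.} Put $\varsigma^2=\E W^2$, $z_W=\E[ZW]$ and $\vartheta=\varsigma^2/\hat\varsigma^2$. Write $Z$ as $z_WW/\varsigma^2$ plus a vector independent of $W$. Then
\[
\E M=\frac{3-\vartheta}2\,\mathrm{Cov}(Z\mid W)+\frac{3(1-\vartheta)}{2\varsigma^2}\,z_Wz_W^\top.
\]
By Chebyshev's inequality, $|\vartheta-1|\le\sqrt{\ell/n}$ w.h.p. Also $\mathrm{Cov}(Z\mid W)=\E ZZ^\top-z_Wz_W^\top/\varsigma^2$ is within $C\hat r$ of $\Sigma$. Hence $\|\E M-\Sigma\|\le C\sqrt{k/n}$, and Lemma \ref{lem:dec} applies with $b=1$. As before, w.h.p.\ $\|\hat u\|\asymp1$ and
\begin{equation}\label{decG}
|v^\top(\Sigma\hat u-e_j)|\le C\hat r\sqrt{k/n}
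\end{equation}
for every $v$ with at most $3s+1$ nonzero entries and $\|v\|\le2\hat r$.

\emph{One update.} Suppose that the current error $v$ is of this kind. Put $\Lambda=\E[JK(Z^\top v/\sigma)]$. Then $\Lambda\le C$ and $\Lambda\ge\E J-2\E[J\1\{|Z^\top v|>\sigma\}]\ge c_0-C/A_5\ge c_0/2$. Since $\kappa'=K$, Stein's identity gives
\[
\E[JZ\sigma\kappa(Z^\top v/\sigma)]=\Lambda\Sigma v.
\]
By \eqref{ker}, \eqref{slab}, \eqref{three} and \eqref{decG},
\[
\E\xi=\Lambda v_j+O(\hat r\sqrt{k/n}),\qquad\hat\Lambda-\Lambda=O_P\big((n\hat r)^{-1/2}+\hat r\big)=o_P(1).
\]
The updated coordinate thus has error
\begin{equation}\label{upd}
\frac{\Pm\xi}{\hat\Lambda}-v_j=\frac{\Pm\xi-\E\xi}{\hat\Lambda}+\Big(\frac\Lambda{\hat\Lambda}-1\Big)v_j+O_P(\hat r\sqrt{k/n}).
\end{equation}

\emph{Two updates.} Put $a_n=\sqrt{\hat r/n}+\hat r\sqrt{k/n}$, which is $o(\hat r)$. In the first round $|v_j|\le\hat r$, so Lemma \ref{lem:clt} shows that \eqref{upd} is $O_P(a_n)$. The new error vector is therefore w.h.p.\ again of the required kind. In the second round the middle term of \eqref{upd} is $o_P(a_n)$, and the total error is $O_P(a_n)$. This proves the rate, because $a_n\le C\{\sqrt k/n+(k/n)^{3/2}\}$.

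By Lemma \ref{lem:clt}, $\se_G\asymp\sqrt{\hat r/n}$ w.h.p. If $k=o(n^{1/2})$, then $\hat r\sqrt{k/n}=o(\sqrt{\hat r/n})$. Only the first term of \eqref{upd} then matters, and Lemma \ref{lem:clt} gives the normal limit.\qed

\section{Proof of Theorem \ref{thm:low}}
Let $p_1$ and $p_0$ be the densities of $Y$ on $\{T>0\}$ and $\{T\le0\}$, and put $p_\pi=\pi p_1+(1-\pi)p_0$. In both models $\int(p_1-p_0)^2/\min(p_0,p_1)<\infty$. Hence
\begin{equation}\label{chi}
\chi^2(p_\pi\,\|\,p_{\pi'})\le C(\pi-\pi')^2\qquad(\pi,\pi'\in[0,1]).
\end{equation}
We use Le Cam's method. Suppose that two mixtures of $n$-fold product laws have values of $\psi_{0,1}$ equal to $0$ and $\theta_n$, and total variation distance at most $1/4+o(1)$. Then $\theta_n$ is a lower bound. The sum of two lower bounds is again one, so we treat each term separately.

Write $Z=(U,Z')$ with $Z'\in\R^{d-1}$, and put $O=(Q_1,U,Y)$. Let $t=s-1$, and take $t$ disjoint groups of $N=\lfloor(d-1)/t\rfloor$ coordinates of $Z'$. Let $a$ be the random unit vector with entry $t^{-1/2}$ at one position in each group, chosen uniformly and independently.

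\begin{lemma}[Hidden coefficients]\label{lem:hide}
Suppose that under $P_*$, $Z'$ is standard normal and independent of $O$. Suppose that $dP_a/dP_*=\mathcal L(O,a^\top Z')$ for a function $\mathcal L$ not depending on $a$, and that $O$ has the same law under $P_a$ and $P_*$. If $\chi^2(P_a\|P_*)\le c_\gamma k/n$, where $c_\gamma=(1-2\gamma)/4$, then the total variation distance between $\E_aP_a^n$ and $P_*^n$ tends to zero.
\end{lemma}
\begin{proof}
Expand $\mathcal L(O,\cdot)$ in Hermite polynomials. The constant term is one, because the law of $O$ is unchanged. Since $0\le a^\top a'\le1$,
\[
\E_*[\mathcal L(O,a^\top Z')\mathcal L(O,a'^\top Z')]\le1+(a^\top a')\,\chi^2(P_a\|P_*).
\]
For independent $a,a'$, the variable $t\,a^\top a'$ is binomial with parameters $(t,1/N)$. As $k/t\le2\log d$,
\[
1+\chi^2(\E_aP_a^n\|P_*^n)\le\E e^{c_\gamma k\,a^\top a'}\le(1+d^{2c_\gamma}/N)^t\le\exp(Cd^{2\gamma-1+2c_\gamma})\to1.\qedhere
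\]
\end{proof}

\subsection{The term $\sqrt k/n$}
Let $\tau=c_1k/n$, with $c_1$ small. Let $Q$ be standard normal and $\psi_0=(\theta,\tau a)$, with $|\theta|\le\tau$. These laws $P_a^\theta$ belong to $\cG(s)$. Let $P_*^\theta$ be the smoothed model with the same design and
\[
Y\mid Q\sim p_\pi,\qquad\pi=\Phi\big((Q_1+\theta U)/\tau\big).
\]
Averaging $P_a^\theta$ over $a^\top Z'$ gives this conditional law of $Y$. By \eqref{chi}, $\chi^2(P_a^\theta\|P_*^\theta)\le C\E[\pi(1-\pi)]\le C\tau$. For $c_1$ small, Lemma \ref{lem:hide} lets us replace each mixture by $(P_*^\theta)^n$.

Since $\int\{\Phi(x+y)-\Phi(x)\}^2dx\le y^2$, \eqref{chi} also gives $\chi^2(P_*^\theta\|P_*^0)\le C\theta^2/\tau$. Take $\theta=c_2\sqrt{\tau/n}\asymp\sqrt k/n$, with $c_2$ small. Then $(P_*^\theta)^n$ and $(P_*^0)^n$ are within $1/4$ in total variation.

\subsection{The terms $(k/n)^{3/2}$ and $(k/n)^{4/3}$}
We construct a mixture with $\psi_{0,1}=\tau\epsilon$ that is also close to $(P_*^0)^n$. Let $Q_1,U$ and $Z^*\in\R^{d-1}$ be independent and standard normal, and put
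\[
Z'=Z^*-\epsilon\,\omega(Q_1)Ua,\qquad\psi_0=(\tau\epsilon,\tau a).
\]
For part (a) take $\epsilon=\tau^{1/2}$ and $\omega\equiv1$. For part (b) take $\epsilon=\tau^{1/3}$ and $\omega(x)=\min\{1,(2-|x|/\epsilon)_+\}$. In both cases $\epsilon^2\E\omega(Q_1)^2\le C\tau$. Put $w=a^\top Z'$. The density of the design with respect to the standard normal law is
\[
D=\exp\{-\epsilon\omega Uw-\epsilon^2\omega^2U^2/2\}\le e^{\epsilon|Uw|}.
\]

\emph{Membership in the classes.} In part (a), $Q$ is Gaussian with covariance tending to the identity in operator norm, so the law is in $\cG(s)$. In part (b), $Z$ is sub-Gaussian and
\[
f(x\mid z)=\phi(x)D(x,z)\Big/\int\phi(y)D(y,z)\,dy.
\]
The denominator is at least $1/2$, because $D=1$ for $|y|\ge2\epsilon$. Also $|\partial_x\log D|\le|Uw|+U^2$. We may therefore take $F=C(1+|Uw|+U^2)e^{\epsilon|Uw|}$, whose second moment is bounded as $\epsilon\to0$. Moreover $f_0\ge c$ on $\{|U|\le1,|w|\le1\}$, and $Z=(U,Z^*)$ on the event $\{|Q_1|>2\epsilon\}$, which is independent of $(U,Z^*)$. So $\E[f_0ZZ^\top]\succeq cI$, and the law is in $\cP(s)$.

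\emph{Closeness to the smoothed model.} We have $T=T'+\tau\epsilon(1-\omega)U$, where $T'=Q_1+\tau a^\top Z^*$. Let $P_a'$ be the law in which $Y$ is generated from the sign of $T'$. In part (a), $T=T'$. In part (b), the signs can differ only if $|Q_1|>\epsilon$ and $\tau(|a^\top Z^*|+|U|)\ge\epsilon$. This has probability at most $4\exp(-\tau^{-4/3}/8)=o(1/n)$, since $\tau=O(1/\log^2n)$. So we may replace the model by $P_a'$.

The vector $O$ has the same law under $P_a'$ and $P_*^0$. With $\pi=\Phi(Q_1/\tau)$ and $T'=Q_1+\tau(w+\epsilon\omega U)$,
\[
\frac{dP_a'}{dP_*^0}=D\,\frac{p_{\1\{T'>0\}}(Y)}{p_\pi(Y)},
\]
which is a function of $(O,w)$. By \eqref{chi},
\[
1+\chi^2(P_a'\|P_*^0)\le\E_*D^2+C\,\E_*\big[e^{2\epsilon|Uw|}(\1\{T'>0\}-\pi)^2\big].
\]
The first term equals $\E(1-2\epsilon^2\omega^2)^{-1/2}\le1+C\tau$. In the second, $\1\{T'>0\}=\1\{Q_1>0\}$ whenever $|Q_1|>\tau(|w|+|U|)$. Integrating over $Q_1$ first bounds that term by
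\[
C\tau\,\E_*[e^{2\epsilon|Uw|}(1+|w|+|U|)]\le C\tau.
\]
For $c_1$ small, Lemma \ref{lem:hide} shows that this mixture merges with $(P_*^0)^n$, and hence with $\E_a(P_a^0)^n$. The separation $\tau\epsilon$ equals $\tau^{3/2}$ in part (a) and $\tau^{4/3}$ in part (b). As $\cG(s)\subset\cP(s)$, both parts are proved.

\subsection{The logarithmic factor}
Now put $\tau=c_1\log d/n$, $A=\frac12\sqrt{\log\log d}$ and $\epsilon=c_2\sqrt{A/(n\tau)}$. For $u=\pm1$ define
\[
\Phi_u(x)=\Phi(x)-u\,\frac\epsilon A\Big(1-\frac{|x|}A\Big)_+.
\]
Since $\phi(A)\asymp(\log d)^{-1/8}$, we have $\epsilon/A^2\le\phi(A)/2$ for large $d$. So $\Phi_u$ is a distribution function with density between $\phi/2$ and $3\phi/2$. Its mean is $u\epsilon$, and $\int(\Phi_u-\Phi)^2\le\epsilon^2/A$.

Let $U$ be a random sign, and let $Q_1$ be standard normal and independent of $Z$. Split the coordinates of $Z'$ into two groups, each of size at least $(d-2)/2$. Given $U$, the coordinates are independent. Those in group 0 are standard normal. Those in group 1 are $\zeta_l-\epsilon U$, with $\zeta_l\sim\Phi_U$. Given $U$, they are all centered and uniformly sub-Gaussian, with variances bounded below. Assumption \ref{ass} therefore holds for every $2$-sparse $\psi_0$ of small norm.

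Under hypothesis $i\in\{0,1\}$, take $\psi_{0,1}=i\tau\epsilon$, and put the coefficient $\tau$ on a uniformly chosen coordinate $l$ of group $i$. Then $T=Q_1+\tau Z'_l$ under hypothesis 0, and $T=Q_1+\tau\zeta_l$ under hypothesis 1. Let $P_*^{(i)}$ have the same design and $Y\mid Q\sim p_{\pi_i}$, where
\[
\pi_0=1-\Phi(-Q_1/\tau),\qquad\pi_1=1-\Phi_U(-Q_1/\tau).
\]
Under $P_*^{(i)}$ and given $O$, the likelihood ratios for different $l$ in group $i$ are independent with mean one. By \eqref{chi}, each has second moment at most $1+C\E[\pi_i(1-\pi_i)]\le1+C\tau$. The $\chi^2$ divergence of the $i$th mixture from $(P_*^{(i)})^n$ is thus at most $2e^{Cn\tau}/(d-2)$. This tends to zero for $c_1$ small. Finally,
\[
\chi^2(P_*^{(1)}\|P_*^{(0)})\le C\tau\epsilon^2/A=Cc_2^2/n.
\]
For $c_2$ small, the two mixtures are within $1/4+o(1)$ in total variation. Their separation is $\tau\epsilon\asymp\sqrt{\log d}\,(\log\log d)^{1/4}/n$, which proves part (c).\qed

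\end{document}
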